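\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,nicefrac,geometry}
\usepackage{natbib}
\setcitestyle{aysep={}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newcommand{\half}{\nicefrac{1}{2}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\own}{\mathrm{own}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\acc}{\checkmark}

\title{De Finettian Conditionals and the\\ Gupta--Belnap Fixed-Point Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper addresses the problem, raised by \citet{GB}, of characterizing the many-valued schemes whose languages can always contain their own truth predicate. For sentential schemes with three values a criterion is known: it is enough to exclude the Liar. We show that no effective criterion exists in general, and we determine the exact complexity of the problem. Without quantifiers, the fixed-point property is $\Pi^0_1$-complete, already for a fixed number of values. With quantifiers, it is many-one equivalent to validity in full second-order logic. In particular, there is a finite-valued scheme that has the property if and only if the Continuum Hypothesis holds. Both results come from one construction, based on de Finetti's idea that a conditional assertion is \emph{void} when its antecedent fails.
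\end{abstract}

\section{Introduction}

A language pays for containing its own truth predicate with a loss of expressive power. With two truth values, negation is already too expensive. More values help, but only if the connectives are chosen with care, since a single badly chosen operator brings the Liar back. Which choices are safe?

One line of work answers with sufficient conditions. \citet{Kripke} and \citet{MW} showed that three-valued languages with monotone operations always have a \emph{fixed point}, an interpretation on which every sentence has the same value as the claim that it is true. \citet{Visser84} carried the method over to four values. Monotonicity is not necessary, however: \citet{GM} found a non-monotone extension of the Weak Kleene scheme that still has fixed points. \citet[ch.~2]{GB} then asked for a characterization of the truth-functional schemes with the \emph{fixed-point property}, those for which a fixed point exists whatever the non-semantic facts may be.

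A second line of work looks for the obstruction. \citet{MF} restated the problem for sentential connectives and solved it for three values. When constants for all values are available, a three-valued scheme has the property exactly when every definable unary connective has a fixed point. Thus every three-valued paradox reduces to a Liar, and a finite computation tells whether there is one. To the best of our knowledge, the problem has remained open for an arbitrary finite number of values, with or without quantifiers.

We approach it through the trivalent account of conditionals due to \citet{dF} and studied by \citet{ERS}. On that account, ``if $A$, then $C$'' works like a conditional bet. When $A$ is true it takes the value of $C$, and otherwise it is void (Figure \ref{fig:df}). Voidness is inherited: an assertion made on the condition of a void assertion is void in turn. A long chain of conditional assertions therefore commits its author to something only if every link holds.

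\begin{figure}[h]
\[
\begin{array}{c|ccc}
\to & 1 & \half & 0\\ \hline
1 & 1 & \half & 0\\
\half & \half & \half & \half\\
0 & \half & \half & \half
\end{array}
\]
\caption{De Finetti's conditional. Rows give the antecedent, and $\half$ is the void value.}\label{fig:df}
\end{figure}

We use such chains to check mathematical arguments. We design connectives with which a sentence can contradict itself only at the end of a flawless verification, for instance a verification that a given machine halts. Any flaw makes it possible to falsify an antecedent, and then the whole assertion is called off. The main difficulty is that the fixed-point property concerns \emph{all} patterns of self-reference, including those that misuse the connectives, mix several verifications, or feed them with constants.

The outcome at a glance:
\begin{center}
\begin{tabular}{l|l}
Finite-valued schemes & Fixed-point property\\ \hline
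no quantifiers, three values & decidable \citep{MF}\\
no quantifiers, $k\geq 101$ values & $\Pi^0_1$-complete (Theorem \ref{thm:sent})\\
with quantifiers & equivalent to second-order validity (Theorem \ref{thm:so})
\end{tabular}
\end{center}

Section \ref{S:2} states the problem and shows that excluding the Liar is not enough once there are six values. Section \ref{S:3} turns systems of conditional assertions into connectives. Sections \ref{S:4} and \ref{S:5} apply that construction without and with quantifiers. Section \ref{S:6} compares the results with earlier work and indicates their limits.

\section{The Fixed-Point Problem}\label{S:2}

\subsection{Schemes and stipulations}

\begin{defn}[Scheme]
A \emph{scheme} consists of a finite set $V$ of values, one of which is called falsity, finitely many \emph{connectives} $V^k\to V$, and finitely many \emph{quantifiers}, which map nonempty subsets of $V$ to $V$.
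\end{defn}

A \emph{language} for a scheme has its connectives and quantifiers, a unary predicate $T$, and arbitrary sets of names, function symbols and further predicates. A \emph{ground model} has a domain $D$ that contains all sentences of the language. It interprets names and function symbols as usual, and each $n$-ary predicate other than $T$ by a map $D^n\to V$. Once $T$ is interpreted by some $h:D\to V$, every formula has a value under every assignment. The value of $Qx\,\varphi$ is the result of applying $Q$ to the set of values that $\varphi$ takes as $x$ ranges over $D$.

\begin{defn}[Fixed-point property]
The map $h$ is a \emph{fixed point} if it sends every sentence to its value under $h$, and every other element of $D$ to falsity. A scheme has the \emph{fixed-point property} if every ground model, for every language, has a fixed point.
\end{defn}

Following \citet{Visser89} and \citet{MF}, we replace languages by systems of equations.

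\begin{defn}[Stipulation]
A \emph{stipulation} consists of a set $P$ of unknowns and, for each $p\in P$, one equation of one of the forms
\[
p=c,\qquad p=q,\qquad p=f(q_1,\dots,q_k),\qquad p=Q(F).
\]
Here $c$ is a value, $q,q_1,\dots,q_k\in P$, $f$ is a connective, $Q$ is a quantifier, and $\varnothing\neq F\subseteq P$. A \emph{solution} is a map $v:P\to V$ satisfying all equations, where $Q(F)$ is evaluated as $Q(v[F])$.
\end{defn}

\begin{fact}\label{fact:stip}
A scheme has the fixed-point property if and only if every stipulation has a solution.
\end{fact}

\begin{proof}
$(\Leftarrow)$ Given a ground model, take an unknown for each formula together with an assignment to its free variables. An atom not involving $T$ is equated with its value. An atom $T(t)$ is equated with the unknown for the sentence denoted by $t$, or with falsity if $t$ denotes no sentence. A compound formula gets the equation of its main operator. Given a solution $v$, let $h$ agree with $v$ on sentences and be falsity elsewhere. By induction on formulas, $v$ gives every formula its value under $h$. So $h$ is a fixed point.

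$(\Rightarrow)$ Given a stipulation, take a name $a_p$ and a unary function symbol $e_p$ for each $p$, and a unary predicate $G_c$ for each value $c$. According to the form of the equation for $p$, let $\varphi_p$ be
\[
G_c(a_p),\qquad T(a_q),\qquad f(T(a_{q_1}),\dots,T(a_{q_k})),\qquad Qx\,T(e_p(x)).
\]
Let $D$ be the set of sentences, let $a_p$ denote $\varphi_p$, and let $G_c$ have the constant value $c$. In the last case, let $e_p$ map $D$ onto $\{\varphi_q:q\in F\}$. If $h$ is a fixed point, then $p\mapsto h(\varphi_p)$ is a solution.
\end{proof}

A \emph{sentential paradox of size $n$} is an unsolvable system $p_i=\varphi_i(p_1,\dots,p_n)$, $1\le i\le n$, in which the $\varphi_i$ are built from connectives and constants for the values. A \emph{Liar} is a sentential paradox of size 1.

\begin{fact}\label{fact:compact}
A scheme without quantifiers has the fixed-point property if and only if it has no sentential paradox.
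\end{fact}

\begin{proof}
Naming subformulas turns a sentential paradox into an unsolvable stipulation. Conversely, by compactness of $V^P$, an unsolvable stipulation has finitely many equations with no common solution. Equating the other unknowns that occur in them with constants gives a sentential paradox.
\end{proof}

\subsection{Paradox without the Liar}

The next example introduces a device that we use throughout. A value has two parts, a label and a sign. A sentence can enforce a condition on its own label by denying its own sign whenever the condition is violated.

\begin{prop}\label{prop:six}
Some six-valued scheme has a sentential paradox of size 2 but no Liar.
\end{prop}

\begin{proof}
The values are pairs $(i,\varepsilon)$ with a label $i\in\{a,b,c\}$ and a sign $\varepsilon\in\{+,-\}$. For each of the transpositions $g=(a\,b)$ and $g=(b\,c)$, take the connective
\[
[g]\bigl(x,(i,\varepsilon)\bigr)=
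\begin{cases}(i,+)&\text{if $i=g(\text{label of }x)$,}\\ (i,-\varepsilon)&\text{otherwise.}\end{cases}
\]
In a solution of $p=[(a\,b)](q,p)$ and $q=[(b\,c)](p,q)$, the label of $p$ would be fixed by the product of the two transpositions. That product is a 3-cycle, so there is no solution.

Now consider $p=\varphi(p)$. Every formula has the label of its rightmost atom. If that atom in $\varphi$ is a constant with label $i$, then $\varphi$ takes one and the same value, with label $i$, at $(i,+)$ and $(i,-)$. That value is a solution. The case $\varphi=p$ is trivial. Otherwise $\varphi=[g](\psi,\chi)$, where $\chi$ has the label of $p$. The label of $\psi$ is either a constant $j$ or the label of $p$. Let $i$ be $g(j)$ in the first case and the label fixed by $g$ in the second. Then $(i,+)$ is a solution.
\end{proof}

\section{From Conditional Assertions to Connectives}\label{S:3}

\subsection{Networks}

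In the example, a sentence cannot compute its label from the labels of other sentences. It can only reject the labels that do not fit. This lets us simulate operations that leave a choice open, even though every connective is truth-functional.

\begin{defn}[Rule, network, equilibrium]
Let $I$ be a finite set of \emph{labels}, containing a \emph{void} label $*$.
\begin{itemize}
\item[-] A \emph{rule} is a map from $I^k$, or from $I^k\times\mathcal P(I)$, to nonempty subsets of $I$. It \emph{permits} the labels in that subset. Rules of the first form are \emph{finitary}.
\item[-] A \emph{network} over a set $\G$ of rules is a set of nodes. Each node is either \emph{constant}, with a prescribed label, or carries a rule of $\G$ and a list of $k$ nodes. If the rule is not finitary, the node also has a \emph{family} $F$ of nodes, possibly empty or infinite. The listed nodes and the members of $F$ are its \emph{arguments}.
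\item[-] A labelling $\ell$ is an \emph{equilibrium} if constant nodes have their prescribed labels, and every other node $u$, with rule $g$, list $u_1,\dots,u_k$ and family $F$, satisfies $\ell(u)\in g(\ell(u_1),\dots,\ell(u_k),\ell[F])$. The last entry is omitted for finitary rules.
\end{itemize}
\end{defn}

With a finite set $\G$ of rules we associate a scheme $\rho(\G)$. Its values are of three disjoint kinds, each with a default:
\begin{center}
\begin{tabular}{l|l|l}
Kind & Values & Default\\ \hline
trivalent & $0,\half,1$ & $\half$\\
signed labels & $I\times\{+,-\}$ & $(*,+)$\\
sets of labels & $\mathcal P(I)$ & $\varnothing$
\end{tabular}
\end{center}
Falsity is $0$. Each place of an operation expects one kind, and reads a value of any other kind as the default of the expected kind. The operations are these.
\begin{itemize}
\item[-] On trivalent values, we have the Strong Kleene $\neg$, $\wedge$, $\forall$ and de Finetti's $\to$. They make $\rho(\G)$ an extension of classical first-order logic.
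\item[-] The quantifier $\mathsf{Q}$ maps a set of signed labels to the set of their labels.
\item[-] For each rule $g$ there is a connective $[g]$. Given signed labels $x_1,\dots,x_k$ with labels $i_1,\dots,i_k$, a set of labels $B$, and a signed label $(i,\varepsilon)$,
\[
[g]\bigl(x_1,\dots,x_k,B,(i,\varepsilon)\bigr)=
\begin{cases}(i,+)&\text{if }i\in g(i_1,\dots,i_k,B),\\ (i,-\varepsilon)&\text{otherwise.}\end{cases}
\]
The place $B$ is omitted if $g$ is finitary.
\end{itemize}
If all rules are finitary, we omit $\mathsf Q$ and the third kind, which leaves $2|I|+3$ values.

\begin{prop}\label{prop:net}
The scheme $\rho(\G)$ has the fixed-point property if and only if every network over $\G$ has an equilibrium. A finite network of finitary rules with no equilibrium yields a sentential paradox.
\end{prop}

\begin{proof}
We use Fact \ref{fact:stip}.

$(\Rightarrow)$ Given a network, take an unknown $p_u$ for each node. For a constant node with label $i$, stipulate $p_u=(i,+)$. For any other node, stipulate
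\[
p_u=[g](p_{u_1},\dots,p_{u_k},b_u,p_u).
\]
Here $b_u=\mathsf Q(\{p_v:v\in F\})$ if the family $F$ is nonempty. If $F$ is empty, put $b_u=p_u$, which is read as $\varnothing$. In a solution every $p_u$ is a signed label. Its label is permitted, since otherwise its sign would be opposite to itself. So the labels form an equilibrium. For finitary rules there is no $b_u$, and the last claim follows.

$(\Leftarrow)$ Take any stipulation. We first simplify it. An unknown from which the equations of the form $p=q$ lead on forever receives the value $\half$. Any other unknown with such an equation is replaced by the unknown at which its chain ends. Each remaining unknown has a definite kind, that of its constant or of the output of its operation. We replace its occurrences in places of another kind by a new unknown equated with the relevant default.

The trivalent unknowns now form a separate system. Its operations are monotone for the order in which $\half$ lies below both $0$ and $1$. Transfinite iteration from the constant assignment $\half$ gives a solution \citep{Kripke}.

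Each unknown of the third kind stands for the set of labels of some family of unknowns of the second kind. For a constant set, we introduce a family of constants. It therefore remains to solve the unknowns of the second kind. Their equations are constants or have the form
\begin{equation}\label{eq:p}
p=[g](q_1,\dots,q_k,\text{labels of }F,\,q).
\end{equation}
For each equation (\ref{eq:p}), draw an edge from $p$ to $q$. At most one edge leaves each unknown. So a connected component contains exactly one constant, or exactly one cycle, or neither.

Form a network whose nodes are these components.
\begin{itemize}
\item[-] A component with a constant is a constant node with the label of that constant.
\item[-] In a component with a cycle, select one $p$ on the cycle. The node carries the rule $g$ in the equation (\ref{eq:p}) for $p$. Its list consists of the components of $q_1,\dots,q_k$, and its family consists of the components of the members of $F$.
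\item[-] Any other component is a constant node with label $*$.
\end{itemize}
Take an equilibrium, and give each unknown the label of its component. All equations then hold as far as labels are concerned.

With the labels fixed, an equation (\ref{eq:p}) says either that $p$ has sign $+$, or that $p$ and $q$ have opposite signs. Delete the edges of the first sort. The selected unknown on each cycle has a permitted label, so its edge is deleted and a forest remains. Each tree of that forest has at most one unknown with no outgoing edge, and only such an unknown has a prescribed sign. Since trees are bipartite, the signs can be chosen as required.
\end{proof}

\subsection{De Finettian verifiers}

We now specialize to rules that behave like de Finetti's conditional.

\begin{defn}[Verifier]
A \emph{verifier} has a finite set $J$ of labels, with $*\notin J$, an \emph{accepting} label $\acc\in J$, and finitely many \emph{clauses}. A clause consists of an \emph{antecedent} $A$, which is a subset of $J^k$ or of $J^k\times\mathcal P(J)$, and a \emph{consequent} $C$, which maps each element of $A$ to a nonempty subset of $J$. It determines a rule on $J\cup\{*\}$: on an input $x\in A$ the rule permits the labels in $C(x)$, and on any other input it permits only $*$.
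\end{defn}

\begin{defn}[Convincing circuit]
A \emph{circuit} is a network of such rules that has no constant nodes, has a well-founded argument relation, and has an \emph{output} node from which every node is reached by passing to arguments finitely often. Its equilibria are called \emph{evaluations}. The circuit is \emph{convincing} if every evaluation gives the output the label $\acc$.
\end{defn}

Evaluations are built by recursion, choosing a permitted label at each node. A node with a void argument is void. Hence:

\begin{fact}\label{fact:void}
In a convincing circuit, the antecedent of every node holds in every evaluation.
\end{fact}

Circuits are well founded and free of constants, whereas networks need be neither. The next proposition bridges that difference.

\begin{prop}\label{prop:ver}
From a verifier one can compute a finite set $\G$ of rules on $3|J|+4$ labels such that some network over $\G$ has no equilibrium if and only if the verifier has a convincing circuit. In that case the network can be chosen without constant nodes. If the clauses are finitary, then so are the rules, and the network can also be chosen finite.
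\end{prop}

\begin{proof}
Let $K$ be a set of three \emph{stamps}, let $\circ$ be a new symbol, and put
\[
I=\bigl(K\times(J\cup\{\circ\})\bigr)\cup\{*\}.
\]
The set $\G$ consists of the following rules.
\begin{itemize}
\item[-] Each clause gives a rule with one extra place, the \emph{judge place}. Suppose that place holds $(\mu,\circ)$, all other arguments have labels in $\{\mu\}\times J$, and their $J$-parts form an input $x\in A$. Then the rule permits the labels in $\{\mu\}\times C(x)$. Otherwise it permits only $*$.
\item[-] The unary rule {\sf Judge}, on input $x$, permits $(\mu,\circ)$ for every stamp $\mu$ with $x\neq(\mu,\acc)$.
\end{itemize}
We call the nodes carrying these rules \emph{clause nodes} and \emph{judges}.

$(\Leftarrow)$ Given a convincing circuit, add a judge $z$ whose argument is the output, and put $z$ in every judge place. In an equilibrium, $z$ has a label $(\mu,\circ)$. Every other label is void or bears the stamp $\mu$, and erasing the stamps gives an evaluation. So the output has the label $(\mu,\acc)$, and {\sf Judge} does not permit $(\mu,\circ)$. This is a contradiction. A circuit of finitary clauses is finite by K\"onig's Lemma.

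$(\Rightarrow)$ Suppose that no circuit is convincing, and take any network over $\G$. We construct an equilibrium.

Call judges and constant nodes \emph{sources}. The \emph{grounded} nodes form the least set that contains the sources and contains every clause node whose arguments it all contains. An ungrounded node is a clause node with an ungrounded argument. So the rules at all ungrounded nodes are satisfied if we make those nodes void.

For grounded $u$, let $S(u)$ be the set of sources reached from $u$ by passing to arguments and stopping at sources. Thus $S(u)=\{u\}$ if $u$ is a source. The set $S(u)$ is nonempty, since every clause node has an argument. The rules of the clause nodes ensure that
\begin{equation}\label{eq:stamp}
\text{if $u$ is not void, then every member of $S(u)$ bears the stamp of $u$.}
\end{equation}

Consider a judge $z$ with argument $c$. We must keep $c$ from getting the label $\acc$ with the stamp of $z$. There is nothing to do if $c$ is ungrounded or $c=z$. Two cases remain.
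\begin{itemize}
\item[-] \emph{$S(c)$ contains a source $s\neq z$.} If $s$ is a void constant, then $c$ is void by (\ref{eq:stamp}). Otherwise, choose one such $s$ and draw an arrow from $z$ to $s$. By (\ref{eq:stamp}), it suffices to give $z$ a stamp different from that of $s$.
\item[-] \emph{$S(c)=\{z\}$ and $c\ne z$.} Let $C_z$ be the set of clause nodes met on the way from $c$ to $z$. If one of them has a clause node in its judge place, or has $z$ in another place, then it must be void, and so must $c$. Otherwise $C_z$, with the judge places removed, is a circuit with output $c$. Choose an evaluation $e_z$ of it with $e_z(c)\neq\acc$.
\end{itemize}

The arrows form a graph without loops. At most one arrow leaves each vertex, and none leaves a constant. If the graph is finite, we can stamp the judges so that the two ends of every arrow differ: first stamp the cycles, for which three stamps suffice, and the judges with no outgoing arrow, and then work backwards along the arrows. The infinite case follows by compactness.

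Give each judge the label $\circ$ with its stamp. Every node $u$ of a circuit $C_z$ has $S(u)=\{z\}$, so the circuits of different judges are disjoint. Label each of them by $e_z$, adding the stamp of $z$ to the non-void labels. Finally, give the remaining grounded clause nodes permitted labels, by recursion. All clause nodes now satisfy their rules, and the case analysis shows that all judges do too.
\end{proof}

Propositions \ref{prop:net} and \ref{prop:ver} combine into the reduction that we need.

\begin{cor}\label{cor:red}
From a verifier one can compute a scheme that has the fixed-point property if and only if the verifier has no convincing circuit. If the clauses are finitary, the scheme has $6|J|+11$ values, its only quantifier is $\forall$, and a convincing circuit yields a sentential paradox.
\end{cor}

\section{Without Quantifiers: Undecidability}\label{S:4}

A \emph{two-counter machine} has states $0,\dots,m$ and finitely many transitions $(q,\mathit{op},q')$. The operation $\mathit{op}$ concerns a counter $j\in\{1,2\}$. It is $\mathrm{inc}_j$ (add one), $\mathrm{dec}_j$ (subtract one, possible only if the counter is positive), or $\mathrm{zero}_j$ (possible only if the counter is zero). The machine \emph{halts} if some run from state $0$ with both counters zero reaches state $m$. Halting is $\Sigma^0_1$-complete \citep{Minsky}.

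Finitely many labels cannot store the counters. We represent a number instead by a node at the corresponding height in a chain, and we test whether two nodes are identical by comparing freely chosen colours. Fix two colours. The verifier of a machine $M$ has fifteen labels:
\begin{itemize}
\item[-] six \emph{numerals} $x=(\own\,x,\pre\,x)$, where $\own\,x$ is a colour and $\pre\,x$ is a colour or $\bot$;
\item[-] eight \emph{records}, which are triples $(t,a_1,a_2)$ of colours;
\item[-] the label $\acc$.
\end{itemize}
A \emph{ruler} is a sequence $\bar x=x_0,\dots,x_m$ of numerals with $\pre\,x_0=\bot$ and $\pre\,x_i=\own\,x_{i-1}$ for $i\geq1$. The clauses are the following, where $d$ ranges over the colours.
\begin{description}
\item[{\sf Zero}$()$] The antecedent is trivial. Permit any $(d,\bot)$.
\item[{\sf Succ}$(x)$] If $x$ is a numeral, permit any $(d,\own\,x)$.
\item[{\sf Start}$(x)$] If $x=(d,\bot)$, permit the record $(d,d,d)$.
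\item[{\sf Step}$_{(q,\mathit{op},q')}(\bar x,c,y)$] Suppose that $\bar x$ is a ruler, $c=(t,a_1,a_2)$ is a record with $t=\own\,x_q$, and $y$ is a numeral meeting the condition in the table below. Then permit the record obtained from $c$ by replacing $t$ with $\own\,x_{q'}$ and $a_j$ with the entry shown.
\[
\begin{array}{c|l|c}
\mathit{op} & \text{condition on }y & \text{new }a_j\\ \hline
\mathrm{inc}_j & \pre\,y=a_j & \own\,y\\
\mathrm{dec}_j & \own\,y=a_j,\ \ \pre\,y\neq\bot & \pre\,y\\
\mathrm{zero}_j & \own\,y=a_j,\ \ \pre\,y=\bot & a_j
\end{array}
\]
\item[{\sf Accept}$(\bar x,c)$] If $\bar x$ is a ruler and $c=(t,a_1,a_2)$ is a record with $t=\own\,x_m$, permit $\acc$.
\end{description}

\begin{lem}\label{lem:machine}
This verifier has a convincing circuit if and only if $M$ halts.
\end{lem}

\begin{proof}
$(\Leftarrow)$ Take a halting run. Let $u_0$ be a {\sf Zero} node, and let $u_{i+1}$ be a {\sf Succ} node with argument $u_i$. Use $u_0,\dots,u_m$ in all ruler places. Begin with {\sf Start}$(u_0)$, and add one {\sf Step} node for each transition of the run, taking the previous record node as its argument $c$. If counter $j$ holds $n$ before the transition, take $y=u_{n+1}$ for $\mathrm{inc}_j$, and $y=u_n$ for the other two operations. End with an {\sf Accept} node, and keep only the nodes reached from it.

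In any evaluation, let $d_i$ be the own colour of $u_i$. By induction along the run, all antecedents hold, and the node for the configuration $(q,n_1,n_2)$ has the label $(d_q,d_{n_1},d_{n_2})$. So the output is $\acc$.

$(\Rightarrow)$ Take a convincing circuit, and call its {\sf Zero} and {\sf Succ} nodes \emph{number nodes}. Every choice $\kappa$ of own colours for the number nodes determines an evaluation. By Fact \ref{fact:void}, all antecedents hold for every $\kappa$. In particular, places for numerals are filled by number nodes, and places for records by {\sf Start} or {\sf Step} nodes. Give {\sf Zero} nodes height $0$, and each {\sf Succ} node the height of its argument plus one.

By induction on the circuit, each colour entry of each label has the form $\kappa(u)$, where $u$ is a number node that does not depend on $\kappa$. An equality of colours in an antecedent therefore has the form $\kappa(u)=\kappa(u')$. Since it holds for every $\kappa$, we have $u=u'$.

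It follows that the $i$th node of each ruler has height $i$. Associate with each record node the heights of the three nodes behind its entries. A {\sf Start} node gets $(0,0,0)$. At a {\sf Step} node for $(q,\mathit{op},q')$, the first height passes from $q$ to $q'$. The table shows that the height for counter $j$ rises by one, or is positive and falls by one, or is zero and stays so, according to $\mathit{op}$. The other height is unchanged. So every record node represents a reachable configuration. The output is an {\sf Accept} node, whose record argument has first height $m$. Hence $M$ halts.
\end{proof}

\begin{thm}\label{thm:sent}
For every $k\geq101$, the set of $k$-valued schemes without quantifiers that have the fixed-point property is $\Pi^0_1$-complete.
\end{thm}

\begin{proof}
Whether a given finite system has a solution is decidable, so the set is $\Pi^0_1$ by Fact \ref{fact:compact}. For hardness, apply Corollary \ref{cor:red} to the verifier of $M$. The resulting scheme has $6\cdot15+11=101$ values. By Lemma \ref{lem:machine}, it has a sentential paradox if $M$ halts, and it has the fixed-point property otherwise. Both statements remain true when $\forall$ is dropped. For larger $k$, add values that every place reads as its default. The proof of Proposition \ref{prop:net} is unaffected.
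\end{proof}

No test of bounded size can therefore take over the role that the Liar plays for three values.

\begin{cor}
No computable function of a 101-valued scheme bounds the size of its smallest sentential paradox, when it has one.
\end{cor}

\begin{proof}
The functions $V^n\to V$ definable from connectives and constants form a finite set, which can be computed by closing the projections and constants under the connectives. So it is decidable whether there is a paradox of size $n$. A computable bound on $n$ would contradict Theorem \ref{thm:sent}.
\end{proof}

\section{With Quantifiers: Second-Order Logic}\label{S:5}

A quantifier allows a clause to survey infinitely many nodes at once. A circuit can then present an arbitrary set, and the choices left open by an evaluation can range over all its subsets. Second-order logic is understood here with its full semantics.

\subsection{Goals and subgoals}

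We need the following form of a standard reduction \citep[see][]{Vaan}. A formula of set theory is \emph{bounded} if all its quantifiers have the form $\exists z\in y$ or $\forall z\in y$.

\begin{fact}\label{fact:theta}
From a second-order sentence $\sigma$ one can compute a bounded formula $\theta(w)$, with an extra unary predicate $X$, such that $\sigma$ has a model if and only if some set $w$ satisfies $\theta$ for every interpretation of $X$.
\end{fact}

\begin{proof}
Let $\theta$ say that $w$ is transitive, that $\{z\in x:X(z)\}\in w$ for each $x\in w$, and that $(w,\in)$ satisfies Pairing, Union, Power Set and the statement ``$\sigma$ has a model''. If $\sigma$ has a model, then $w=V_\alpha$ works for any large enough limit ordinal $\alpha$. Conversely, suppose that $w$ satisfies $\theta$ for every $X$. Then $w$ contains all subsets of its members, and so it is closed under true power sets and finite Cartesian products. What it takes for a model of $\sigma$ therefore is one.
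\end{proof}

Write $\theta$ using only the atoms $X(y)$, $y\in y'$, $y=y'$ and the constructions $\neg(\psi\vee\chi)$ and $\neg\exists z\in y\,\psi$. Let $\Phi$ consist of the compound subformulas of $\theta$ and the four symbols $X,\in,\notin,=$. A \emph{goal} is a pair $(\varphi,\bar a)$, where $\varphi\in\Phi$ and $\bar a$ lists values for the free variables or argument places of $\varphi$. An atom with values for its variables counts as a goal for its symbol. Each goal has \emph{subgoals}:
\begin{center}
\begin{tabular}{l|l}
Goal & Subgoals\\ \hline
$\neg(\psi\vee\chi)$ & $\psi$ and $\chi$, under the same values\\
$\neg\exists z\in y\,\psi$ & $\psi$, with $z$ taking each member of the value of $y$\\
$a\in b$ & $a\notin b$\\
$a\notin b$ & $a=c$, for each $c\in b$\\
$a=b$ & $c\notin b$ for each $c\in a$, and $c\notin a$ for each $c\in b$\\
$X(a)$ & none
\end{tabular}
\end{center}
Except in the last row, a goal is true exactly when none of its subgoals is true. The subgoal relation is well founded. Indeed, the first two rows shorten the formula, the third leads to the fourth, and the fourth and fifth decrease the natural sum of the ranks of the two sets.

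The table uses only the entries $a_i$ of $\bar a$ and their members. It therefore makes sense for arbitrary objects $a_i$, given together with sets $M_i$ that play the role of their members. Write $\Sub_\varphi(\bar a,\bar M)$ for the resulting set of goals. For any function $f$, applied entry by entry,
\begin{equation}\label{eq:nat}
\Sub_\varphi\bigl(f(\bar a),f[\bar M]\bigr)=f\bigl[\Sub_\varphi(\bar a,\bar M)\bigr].
\end{equation}

\subsection{The verifier}

Let $k$ bound the length of the lists in goals, and take $0,\dots,k$ as colours. The labels are:
\begin{itemize}
\item[-] \emph{set labels} $(d,\epsilon,S)$, with a colour $d$, a \emph{mark} $\epsilon\in\{\text{true},\text{false}\}$ and a set $S$ of colours;
\item[-] \emph{reports} $(\varphi,\bar d,t)$, where $(\varphi,\bar d)$ is a goal whose entries are colours and $t\in\{\text{true},\text{false}\}$;
\item[-] the label $\acc$.
\end{itemize}
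There are three sorts of clause.
\begin{description}
\item[{\sf Set}$(B)$] If $B$ consists of set labels, permit any $(d,\epsilon,S)$ in which $S$ is the set of first components of the members of $B$.
\item[{\sf Eval}$_\varphi(\bar x,B)$] Suppose that the $x_i=(d_i,\epsilon_i,S_i)$ are set labels, that $B$ consists of reports, and that the goals of those reports are exactly the members of $\Sub_\varphi(\bar d,\bar S)$. Then permit $(\varphi,\bar d,t)$. If $\varphi$ is $X$, then $t=\epsilon_1$. Otherwise $t$ is true just in case no report in $B$ says true.
\item[{\sf Accept}$(c)$] If $c=(\theta,d,\text{true})$ for some colour $d$, permit $\acc$.
\end{description}

\begin{lem}\label{lem:set}
This verifier has a convincing circuit if and only if some set $w$ satisfies $\theta$ for every $X$.
\end{lem}

\begin{proof}
$(\Leftarrow)$ Take a {\sf Set} node for each set in the transitive closure of $\{w\}$, with the nodes of its members as its family. Take an {\sf Eval} node for each goal reached from $(\theta,w)$ by passing to subgoals. Its list consists of the nodes of its entries, and its family consists of the nodes of its subgoals. The output is an {\sf Accept} node applied to the node of $(\theta,w)$. This is a circuit.

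An evaluation colours and marks the sets. Let $X$ be the set of those marked true. By induction on goals, using (\ref{eq:nat}) for the colouring, every antecedent of an {\sf Eval} node holds and every report gives the truth value of its goal under $X$. So the output is $\acc$.

$(\Rightarrow)$ Take a convincing circuit. Every choice of colours and marks for the {\sf Set} nodes determines an evaluation, and by Fact \ref{fact:void} all antecedents hold in it. So the family $F_u$ of a {\sf Set} node $u$ consists of {\sf Set} nodes. Likewise, the list of an {\sf Eval} node consists of {\sf Set} nodes, and its family consists of {\sf Eval} nodes. The \emph{formal goal} of an {\sf Eval}$_\varphi$ node with list $\bar u$ is $(\varphi,\bar u)$.

We claim that the formal goals of the family of such a node are exactly the members of $\Sub_\varphi(\bar u,(F_{u_i})_i)$. Suppose that $(\psi,\bar v)$ belongs to just one of these two sets. Give the distinct entries of $\bar v$ distinct colours among $1,\dots,k$, and give all other {\sf Set} nodes the colour $0$. No other formal goal has the same image as $(\psi,\bar v)$ under this colouring. So the images of the two sets differ, and by (\ref{eq:nat}) the antecedent of the node fails. This proves the claim.

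By well-foundedness, we can define $\pi(u)=\{\pi(v):v\in F_u\}$ for each {\sf Set} node $u$. Given any $X$, mark $u$ true just in case $\pi(u)\in X$, and choose the colours arbitrarily. By the claim and (\ref{eq:nat}), $\pi$ maps the formal goals of the family of a node $(\varphi,\bar u)$ onto the subgoals of $(\varphi,\pi(\bar u))$. By induction on the circuit, each {\sf Eval} node therefore reports the truth value of $(\varphi,\pi(\bar u))$ under $X$.

The output is an {\sf Accept} node. Its argument has a formal goal $(\theta,u)$ and reports true in every evaluation. Hence $w=\pi(u)$ satisfies $\theta$ for every $X$.
\end{proof}

\begin{thm}\label{thm:so}
The set of schemes with the fixed-point property is many-one equivalent to the set of valid second-order sentences.
\end{thm}

\begin{proof}
Given a second-order sentence $\tau$, apply Fact \ref{fact:theta} to $\neg\tau$ and build the verifier above. By Lemma \ref{lem:set} and Corollary \ref{cor:red}, we obtain a scheme that has the fixed-point property exactly when $\neg\tau$ has no model, that is, when $\tau$ is valid.

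Conversely, fix a scheme. A stipulation is a structure on the set of its unknowns, with finitely many unary predicates for the forms of the equations and finitely many binary relations for their arguments. Being such a structure is a first-order condition. Since $V$ is finite, it is also a first-order condition that sets $(X_c)_{c\in V}$ partition the unknowns and describe a solution. Thus a second-order sentence, computable from the scheme, says that if the structure is a stipulation then it has a solution. By Fact \ref{fact:stip}, that sentence is valid exactly when the scheme has the fixed-point property.
\end{proof}

\begin{cor}
The set of schemes with the fixed-point property is not definable in second-order arithmetic. Moreover, one can exhibit a scheme which, provably in {\sf ZFC}, has the property if and only if the Continuum Hypothesis holds.
\end{cor}

\begin{proof}
Truth in second-order arithmetic reduces to second-order validity by the categoricity of the Peano axioms. By Tarski's theorem, it is not definable in second-order arithmetic. For the second claim, there is a second-order sentence that is valid exactly when the Continuum Hypothesis holds \citep{Shapiro}, and the proof of Theorem \ref{thm:so} is carried out in {\sf ZFC}.
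\end{proof}

\section{Comparisons and Limits}\label{S:6}

The closest earlier result is the three-valued criterion of \citet{MF}. A related positive result is the theorem of \citet{Roddy} that a product of finite posets with the fixed point property has that property too. It implies that the Liar is also the only obstruction for the scheme of all order-preserving connectives on a finite poset. Proposition \ref{prop:six} shows that this pattern does not extend to all schemes, and Theorem \ref{thm:sent} shows that no algorithm can replace it.

Several of our ingredients have precedents. The void value and its propagation are de Finetti's, and we follow the presentation of \citet{ERS}. Enforcing a constraint by a conditional Liar is familiar from the use of odd loops in logic programming under the semantics of \citet{GL}. Our rules resemble the non-deterministic truth tables of \citet{AL}, for which \citet{CFM} proved a different question undecidable, namely whether two finite matrices define the same logic. \citet{McK} used an absorbing element to discard faulty computations in finite algebras. Propositions \ref{prop:net} and \ref{prop:ver} supply what the fixed-point problem needs beyond these ideas, namely control over arbitrary self-reference in the presence of all constants.

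The lower bounds do not depend on allowing non-classical ground models. The paradoxes obtained from convincing circuits contain no constants, and so they use no predicate other than $T$. When there is no convincing circuit, fixed points exist in all ground models, classical or not.

Two limits should be noted. First, we have not found the least number of values for which the sentential problem is undecidable. It lies between 4 and 101, and we do not know whether excluding the Liar suffices for four or five values. Second, Theorem \ref{thm:so} uses languages of arbitrary cardinality, and the number of values in its schemes grows with the sentence. If only countable languages are admitted, the problem remains undecidable by Section \ref{S:4}, but we have not determined its exact complexity.

\section{Summary and Perspectives}\label{S:7}

Gupta and Belnap asked which schemes allow a language to contain its own truth predicate. We have shown that the answer cannot be read off the truth tables by any algorithm. For connectives alone the question is exactly as hard as the non-halting problem. With quantifiers it is exactly as hard as second-order validity, and for some finite tables it is independent of {\sf ZFC}, if {\sf ZFC} is consistent.

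In both cases the cause is the same. A conditional assertion that is void when its antecedent fails can make a paradox depend on the correctness of an arbitrarily long argument. Useful characterizations must therefore be sought in restricted classes of schemes. The four-valued schemes are the natural next case, and a classification for countable languages would complete the picture for quantifiers.

\begin{thebibliography}{99}

\bibitem[Avron and Lev(2005)]{AL} Avron, A. and I. Lev (2005). Non-deterministic multiple-valued structures. \emph{Journal of Logic and Computation} 15, 241--261.

\bibitem[Caleiro et al.(2024)]{CFM} Caleiro, C., P. Filipe, and S. Marcelino (2024). Equivalence of finite non-deterministic logical matrices is undecidable. arXiv:2412.14057.

\bibitem[de Finetti(1936)]{dF} de Finetti, B. (1936). La logique de la probabilit\'e. In \emph{Actes du Congr\`es International de Philosophie Scientifique}, vol.~IV. Paris: Hermann.

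\bibitem[\'Egr\'e et al.(2019)]{ERS} \'Egr\'e, P., L. Rossi, and J. Sprenger (2019). De Finettian logics of indicative conditionals. arXiv preprint.

\bibitem[Gelfond and Lifschitz(1988)]{GL} Gelfond, M. and V. Lifschitz (1988). The stable model semantics for logic programming. In \emph{Logic Programming: Proceedings of the Fifth International Conference and Symposium}, 1070--1080. MIT Press.

\bibitem[Gupta and Belnap(1993)]{GB} Gupta, A. and N. Belnap (1993). \emph{The Revision Theory of Truth}. MIT Press.

\bibitem[Gupta and Martin(1984)]{GM} Gupta, A. and R. L. Martin (1984). A fixed point theorem for the weak Kleene valuation scheme. \emph{Journal of Philosophical Logic} 13, 131--135.

\bibitem[Kripke(1975)]{Kripke} Kripke, S. (1975). Outline of a theory of truth. \emph{Journal of Philosophy} 72, 690--716.

\bibitem[Martin and Woodruff(1975)]{MW} Martin, R. L. and P. W. Woodruff (1975). On representing `true-in-$L$' in $L$. \emph{Philosophia} 5, 213--217.

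\bibitem[Mart\'inez-Fern\'andez(2007)]{MF} Mart\'inez-Fern\'andez, J. (2007). Maximal three-valued clones with the Gupta-Belnap fixed-point property. \emph{Notre Dame Journal of Formal Logic} 48, 449--472.

\bibitem[McKenzie(1996)]{McK} McKenzie, R. (1996). Tarski's finite basis problem is undecidable. \emph{International Journal of Algebra and Computation} 6, 49--104.

\bibitem[Minsky(1967)]{Minsky} Minsky, M. (1967). \emph{Computation: Finite and Infinite Machines}. Prentice-Hall.

\bibitem[Roddy(1994)]{Roddy} Roddy, M. S. (1994). Fixed points and products. \emph{Order} 11, 11--14.

\bibitem[Shapiro(1991)]{Shapiro} Shapiro, S. (1991). \emph{Foundations without Foundationalism}. Oxford University Press.

\bibitem[V\"a\"an\"anen(2001)]{Vaan} V\"a\"an\"anen, J. (2001). Second-order logic and foundations of mathematics. \emph{Bulletin of Symbolic Logic} 7, 504--520.

\bibitem[Visser(1984)]{Visser84} Visser, A. (1984). Four valued semantics and the Liar. \emph{Journal of Philosophical Logic} 13, 181--212.

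\bibitem[Visser(1989)]{Visser89} Visser, A. (1989). Semantics and the Liar paradox. In D. Gabbay and F. Guenthner (eds.), \emph{Handbook of Philosophical Logic}, vol.~IV, 617--706. Reidel.

\end{thebibliography}

\end{document}
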